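# Two-level systems and the Boson peak tail at arbitrary interaction strength

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the small tunneling strength $C$ of two-level systems in glasses survives an exact treatment of the interaction between the oscillators from which they form. We consider quantum quartic oscillators with random stiffnesses, quenched Gaussian forces and arbitrary bilinear couplings, at any temperature $T$. We prove that the mean susceptibility of oscillators of mass $M$ that move over a distance $a$ within a time $1/\omega$ is at most of order $B^2/a^5$. Here $B=TL+\hbar^2L^2/Ma^2$, and $L$ is logarithmic in $\omega$. The bound is uniform in the system size, and the interaction enters only through a sum of squared couplings. For tunneling amplitudes it gives $C\lesssim C_0\propto\hbar$, where $C_0\approx(W/\hbar\omega_c)^3$ is the weak-coupling estimate of Parshin, Schober and Gurevich. Many-body correlations and retardation are fully included. The same argument bounds thermally activated relaxation by the $T^{3/4}$ law and the number of soft localized vibrations by the $\omega^4$ law. Independent oscillators attain all three bounds up to numerical factors.

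## I. Introduction

Below 1 K, glasses of very different composition absorb sound with nearly the same strength. The absorption is ascribed to tunneling two-level systems (TLS's) [1]. It is measured by $C=\overline P\gamma^2/\rho v^2$, where $\overline P$ is the density of tunneling states, $\gamma$ their deformation potential and $\rho v^2$ the elastic modulus. In most glasses $C$ lies between $10^{-4}$ and $10^{-3}$ [2]. The same materials show a Boson peak, whose low-frequency wing consists of quasilocal modes with a density of states $g(\omega)\propto\omega^4$ [3].

Parshin, Schober and Gurevich (PSG) traced both phenomena to an instability of coupled oscillators with mass $M$ and quartic anharmonicity $A$ [4]. Their result for $C$ can be written as

$$
C_0=n_0JP_0\Phi_0\,\hbar\sqrt{\frac{A}{2M}}\approx\frac{4\sqrt2}{\pi}\left(\frac{W}{\hbar\omega_c}\right)^3,\qquad W=\frac\hbar2\left(\frac{\hbar A}{2M^2}\right)^{1/3}. \tag{1.1}
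$$

Here $n_0$ is the concentration of oscillators and $J$ their elastic coupling constant. $P_0$ and $\Phi_0$ are the probability densities of the random force and of the stiffness, and $\omega_c$ is the width of the unstable frequency range.

Equation (1.1) rests on a reduction to independent wells. The interaction is taken to be weak, the stiff oscillators are eliminated adiabatically, and tunneling is treated in one coordinate. Correlations between TLS's and retardation are left out. These steps are not controlled, because the classical counterpart of $C$ is of order unity in the same theory. Several authors regard the interaction between TLS's as the very cause of the small $C$ [5].

The aim of this paper is to prove Eq. (1.1) as an upper bound without any of these approximations.

The idea is as follows. Suppose that an oscillator covers a distance $a$ within a time $1/\omega$. Then its free energy, with all other degrees of freedom relaxed, must be flat over this distance to within

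$$
B=TL+\frac{\hbar^2L^2}{Ma^2}. \tag{1.2}
$$

The logarithm $L$ compares $1/\omega$ with the attempt time, and we set $k_B=1$. Whatever the environment does, flatness confines the linear, quadratic and cubic coefficients of the local potential to windows of width $B/a$, $B/a^2$ and $B/a^3$. In the susceptibility $\chi$ the first window drops out, since the integral of $\chi$ over the force is just a displacement. The other two give our main result,

$$
[\chi;\ \text{mobile}]_{\rm av}\le K\,Z\,\frac{P_0\Phi_0}{A}\,\frac{B^2}{a^5}. \tag{1.3}
$$

The left side is the disorder average of $\chi$ restricted to mobile oscillators, which are defined in Sec. II. The factor $Z$, given in Eq. (2.5), is the only place where the interaction enters. Throughout, $K$ denotes absolute constants.

At $T=0$ a tunneling state has $a^3\sim\hbar L/\sqrt{MA}$. The right side of Eq. (1.3) is then proportional to $P_0\Phi_0\hbar\sqrt{A/M}\,L$, which is Eq. (1.1) summed over $L$ logarithmic intervals of energy.

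## II. An oscillator in a random environment

We consider any finite number of oscillators with the Hamiltonian

$$
H=\sum_j\left(\frac{p_j^2}{2M_j}+\frac{k_j}{2}x_j^2+\frac{A_j}{4}x_j^4-f_jx_j\right)-\frac12\sum_{j\ne l}I_{jl}x_jx_l+H_{\rm ph},\qquad A_j>0 . \tag{2.1}
$$

The real symmetric matrix $I_{jl}$ is arbitrary. The optional term

$$
H_{\rm ph}=\frac12\sum_\alpha\Big[\pi_\alpha^2+\Omega_\alpha^2\Big(q_\alpha-\sum_j\lambda_{\alpha j}x_j\Big)^2\Big]
$$

describes finitely many phonons with $\Omega_\alpha>0$, and hence retardation. Any bilinear coupling to phonons has this form once its static part is included in $I_{jl}$ and $k_j$.

We single out an oscillator $i$ and drop its index. The disorder must satisfy two conditions.

1. The forces $f_j$ are independent Gaussian variables with widths $\sigma_j>0$ and arbitrary means. We put $P_0=1/\sqrt{2\pi}\,\sigma_i$.
2. The stiffness $k$ is independent of the forces and has a probability density not exceeding $\Phi_0$. If only oscillators with $k$ in some range are counted, the density need be bounded by $\Phi_0$ only in that range.

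All other parameters are fixed. If they are random and independent of $k$ and the forces, our inequalities can be averaged over them.

As in Ref. [4], the forces represent frozen double wells. For given positions of those wells and Gaussian orientation factors, they obey condition 1. Averaging over the positions then produces the Lorentzian used by PSG.

The spectrum $E_n$ of $H$ is discrete and its ground state is nondegenerate. Let $w_n$ be the Gibbs weights at temperature $T\ge0$, and let $\langle\cdots\rangle$ denote the equilibrium average. We define

$$
\chi=\frac{\partial\langle x\rangle}{\partial f}\ge0,\qquad \ell^2=\langle x^2\rangle-\langle x\rangle^2,\qquad 
\|s\|_\omega^2=\sum_{|E_m-E_n|>\hbar\omega}w_n\,|\langle m|s|n\rangle|^2 . \tag{2.2}
$$

The last quantity is the part of the variance of an observable $s$ that lies at frequencies above $\omega>0$. It is the square of a seminorm, and $\|s\|_\omega^2\le\langle s^2\rangle$.

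Given lengths $a$ and $X$, we call the oscillator *mobile* if

$$
\ell\ge a,\qquad \|x\|_\omega^2\ge\ell^2/2,\qquad |\langle x\rangle|\le X . \tag{2.3}
$$

The first condition separates TLS's from ordinary stiff vibrations. The second excludes double wells that are frozen on the time scale $1/\omega$. The third is a cutoff on the equilibrium position, to which we return in Sec. IV.

In Eqs. (1.2) and (1.3), $L\ge1$ may be any number such that

$$
D\equiv\frac{\hbar}{2M\omega}\coth\frac{\hbar\omega}{2T}\le a^2e^{L}, \tag{2.4}
$$

and

$$
Z=1+\kappa\,(X+a),\qquad \kappa^2=\sum_{j\ne i}\frac{I_{ij}^2}{\sigma_j^2}. \tag{2.5}
$$

The sum in $\kappa^2$ remains finite in the thermodynamic limit both for $1/r^3$ and for mean-field couplings, although $\sum_j|I_{ij}|$ diverges in both cases.

The Hamiltonian (2.1) has no cubic term, but the forces on the other oscillators supply one. Let $\bar f_j$ be the mean of $f_j$, and put

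$$
u=\frac1{\kappa^2}\sum_{j\ne i}\frac{I_{ij}(f_j-\bar f_j)}{\sigma_j^2},\qquad f_j=f_j^\perp+uI_{ij}\quad(j\ne i).
$$

The variable $u$ has a Gaussian density $G(u)$ of variance $\kappa^{-2}$. It is uncorrelated with all $f_j^\perp$ and is therefore independent of them. If $\kappa=0$, we take for $u$ an auxiliary Gaussian variable and let its variance tend to infinity at the end.

We now fix the $f_j^\perp$. The forces $uI_{ij}$ combine with the interaction into $-(x+u)\sum_jI_{ij}x_j$. We therefore pass to the coordinate $y=x+u$ and shift each $q_\alpha$ by $u\lambda_{\alpha i}$. Up to a constant, this gives

$$
H(\theta)=H_0+\theta_1y+\theta_2y^2+\theta_3y^3, \tag{2.6}
$$

$$
\theta_1=-f-ku-Au^3,\qquad \theta_2=\tfrac12(k+3Au^2),\qquad\theta_3=-Au .
$$

The operator $H_0$ contains the kinetic energy, the term $Ay^4/4$ and the whole environment. It does not depend on $f$, $k$ or $u$. The map $(f,k,u)\mapsto\theta$ is one-to-one with Jacobian $A/2$, so the probability density of $\theta$ is at most

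$$
\frac{2P_0\Phi_0}{A}\,G(u). \tag{2.7}
$$

Note also that $\chi=-\partial\langle y\rangle/\partial\theta_1$.

## III. Flat potentials

For a density matrix $\tau$, let $\mathcal F_\theta(\tau)={\rm Tr}\,\tau H(\theta)+T\,{\rm Tr}\,\tau\ln\tau$. Its minimum is the free energy $F(\theta)$.

Divide the $y$ axis into cells of length $h$, centered at the points $c\in h\mathbb Z$. We call $\theta$ *$(h,B)$-flat at $c$* if, for each of the seven cells nearest to $c$, there is a state $\tau$ with $y$ confined to that cell and

$$
\mathcal F_\theta(\tau)\le F(\theta)+B .
$$

We first show that flatness is rare for every $H_0$, and then that every mobile oscillator is flat.

### A. The size of the flat set

Let $r_1,r_2,r_3$ be the Taylor coefficients of $\theta_1y+\theta_2y^2+\theta_3y^3$ at $y=c$. The change from $\theta$ to $r$ has unit Jacobian, and $dr_1=d\theta_1$ at fixed $r_2,r_3$.

Take two values $\theta,\theta'$ that are both flat at $c$. Put $R(y)=H(\theta')-H(\theta)$, which is a cubic polynomial, and $\delta F=F(\theta')-F(\theta)$. Using the trial state of $\theta$ in the variational principle for $\theta'$, we find that in each cell

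$$
\max R\ge\delta F-B .
$$

Interchanging $\theta$ and $\theta'$ gives $\min R\le\delta F+B$. By continuity, each cell contains a point where $|R-\delta F|\le B$.

Choose such points $z_1<z_2<z_3<z_4$, measured from $c$, in the first, third, fifth and seventh cells. They obey $|z_m-z_l|\ge(2|m-l|-1)h$. The divided differences of $R$ therefore satisfy

$$
\begin{aligned}
|\delta r_3|&\le\left(\tfrac2{15}+\tfrac23\right)B/h^3,\\
|\delta r_2+(z_1+z_2+z_3)\,\delta r_3|&\le\tfrac53\,B/h^2,\\
|\delta r_1+(z_2+z_3)\,\delta r_2+(z_2^2+z_2z_3+z_3^2)\,\delta r_3|&\le2B/h ,
\end{aligned}
$$

where $\delta r=r'-r$. The three brackets multiplying $\delta r_2$ and $\delta r_3$ are bounded, in the order written, by $9h/2$, $h$ and $9h^2/4$. Hence *all values of $\theta$ that are $(h,B)$-flat at $c$ lie in one box with sides*

$$
\Delta r_1=12B/h,\qquad \Delta r_2=7B/h^2,\qquad \Delta r_3=B/h^3 . \tag{3.1}
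$$

The environment determines the position of this box but cannot enlarge it.

### B. Two inequalities

For a real Lipschitz function $\zeta(y)$ and any eigenstate, integration by parts gives the localization identity [6]

$$
\langle n|\zeta\,(H-E_n)\,\zeta|n\rangle=\frac{\hbar^2}{2M}\langle n|\zeta'^2|n\rangle . \tag{3.2}
$$

Expanding the left side in eigenstates and averaging over $n$ yields the $f$-sum rule

$$
\sum_{E_m>E_n}(w_n-w_m)(E_m-E_n)|\langle m|\zeta|n\rangle|^2=\frac{\hbar^2}{2M}\langle\zeta'^2\rangle .
$$

All its terms are nonnegative, and $w_n+w_m=(w_n-w_m)\coth[(E_m-E_n)/2T]$. Keeping only the terms with $E_m-E_n>\hbar\omega$, we get the first inequality,

$$
\|\zeta\|_\omega^2\le D\,\langle\zeta'^2\rangle . \tag{3.3}
$$

Next let $0\le\zeta\le1$ and $p=\langle\zeta^2\rangle$. From the Gibbs state $\hat w$ form the trial state $\tau=\zeta\hat w\zeta/p$. By Eq. (3.2), its energy is

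$$
{\rm Tr}\,\tau H=\frac1p\sum_nw_nE_n\langle n|\zeta^2|n\rangle+\frac{\hbar^2}{2M}\frac{\langle\zeta'^2\rangle}{p}.
$$

For $T>0$ we also need its entropy. The operator $Y=\hat w^{1/2}\zeta^2\hat w^{1/2}$ has the same nonzero eigenvalues as $p\tau$, and $Y\le\hat w$. Since the logarithm is operator monotone,

$$
T\,{\rm Tr}\,Y\ln Y\le T\,{\rm Tr}\,Y\ln\hat w=\sum_nw_n(F-E_n)\langle n|\zeta^2|n\rangle .
$$

Moreover ${\rm Tr}\,\tau\ln\tau=p^{-1}{\rm Tr}\,Y\ln Y+\ln(1/p)$. Adding energy and entropy, we obtain for all $T\ge0$ the second inequality,

$$
\mathcal F_\theta(\tau)-F(\theta)\le T\ln\frac1p+\frac{\hbar^2}{2M}\frac{\langle\zeta'^2\rangle}{p}. \tag{3.4}
$$

Suppose that $y$ lies in the middle half of some cell with probability at least $e^{-\nu}$, where $\nu>1$. Let $\phi$ equal one on that middle half, fall linearly to zero at the ends of the cell, and vanish outside. Take $\zeta=\phi^\nu$. Then $p\ge e^{-\nu}$, and Hölder's inequality gives

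$$
\langle\zeta'^2\rangle\le(4\nu/h)^2\langle\phi^{2\nu-2}\rangle\le(4\nu/h)^2p^{1-1/\nu}\le e\,(4\nu/h)^2p .
$$

By Eq. (3.4), confining $y$ to this cell costs a free energy of at most

$$
T\nu+\frac{8e\,\hbar^2\nu^2}{Mh^2}. \tag{3.5}
$$

### C. Mobile oscillators are flat

Let the oscillator be mobile and put $z=y-\langle y\rangle$. Divide the $z$ axis into segments at the points $\pm\ell[(9/8)^m-1]$, $m=0,1,\dots$. The $m$th segment on either side has length $d_m=(\ell/8)(9/8)^m$. Define

$$
\delta_m=10^{-5}\,\frac{\ell^2}{D}\left(\frac89\right)^m=10^{-5}\,\frac{\ell^3}{8d_mD}.
$$

Assume that every segment contains an interval of length $d_m/32$ whose probability is at most $\delta_m$. Let $s(z)$ have slope 32 on these intervals and slope zero elsewhere, with $s(0)=0$.

Then $s=z$ at all division points, so $|z-s|\le d_m\le(\ell+|z|)/8$ on the $m$th segment. This implies $\|z-s\|_\omega\le\ell/4$. Equation (3.3) gives

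$$
\|s\|_\omega^2\le D\cdot32^2\cdot2\sum_m\delta_m<0.185\,\ell^2 .
$$

Together these yield $\|z\|_\omega<0.69\,\ell$, which contradicts Eq. (2.3).

Hence there is a segment, of length $d=d_m\ge a/8$, in which *every* interval of length $d/32$ has probability above $\delta_m$. Choose the integer $j\ge0$ for which

$$
h_j=2^ja/64
$$

lies in $(d/16,\,d/8]$. The segment then contains seven consecutive cells of length $h_j$. It lies within a distance $9d<144h_j$ of $\langle y\rangle$. The middle half of each cell is longer than $d/32$, so by Eq. (2.4) its probability exceeds

$$
10^{-5}\frac{a^3}{128h_jD}\ge5\cdot10^{-6}\,2^{-j}e^{-L}>e^{-\nu_j},\qquad\nu_j=L+j+13 .
$$

We now apply Eq. (3.5). *For every mobile oscillator there are $j\ge0$ and $c\in h_j\mathbb Z$ such that $\theta$ is $(h_j,B_j)$-flat at $c$, with*

$$
|\langle y\rangle-c|\le144h_j,\qquad B_j=T\nu_j+\frac{8e\,\hbar^2\nu_j^2}{Mh_j^2}\le K(j+1)^2B . \tag{3.6}
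$$

## IV. Two-level systems

We can now average $\chi$. Fix $j$ and $c$, write $h=h_j$, and integrate over the mobile values of $\theta$ that obey Eq. (3.6).

At fixed $r_2,r_3$, the mean $\langle y\rangle$ is monotone in $r_1$ and $\chi=-\partial\langle y\rangle/\partial r_1$. Since $\langle y\rangle$ is confined to an interval of length $288h$, we have $\int\chi\,dr_1\le288h$. By Eq. (3.1), the remaining integral over $r_2,r_3$ extends over an area of at most $7B_j^2/h^5$.

Furthermore $u=\langle y\rangle-\langle x\rangle$, so $G(u)$ does not exceed

$$
G_c=\max\{G(u):\ |u-c|\le X+144h\}.
$$

As a function of $c$, $G_c$ is unimodal. Its maximum is $\kappa/\sqrt{2\pi}$ and its integral is $1+2(X+144h)\kappa/\sqrt{2\pi}$. Comparing the sum over cells with this integral gives

$$
h\sum_cG_c\le1+\kappa\,(X+116h). \tag{4.1}
$$

Combining these bounds with Eq. (2.7), we get

$$
[\chi;\ \text{mobile}]_{\rm av}\le\frac{2P_0\Phi_0}{A}\sum_{j\ge0}288\cdot7\,\frac{B_j^2}{h_j^5}\,\big[1+\kappa(X+116h_j)\big].
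$$

The terms decrease at least as fast as $(j+1)^42^{-4j}$. The result does not depend on the $f_j^\perp$, so averaging over them changes nothing. We have proved the following statement.

*Under conditions 1 and 2, for every coupling matrix, every system size, all $T\ge0$ and all $a,X,\omega>0$,*

$$
[\chi;\ \text{mobile}]_{\rm av}\le K\,Z\,\frac{P_0\Phi_0}{A\,a^5}\left(TL+\frac{\hbar^2L^2}{Ma^2}\right)^2 . \tag{4.2}
$$

The cutoff $X$ can be removed at an explicit price. Gaussian integration by parts in $f$ and the Schwarz inequality give

$$
[\chi;\ |\langle x\rangle|>X]_{\rm av}\le\sigma_i^{-1}\big[(|\langle x\rangle|-X)_+^2\big]_{\rm av}^{1/2}.
$$

If the moments of $\langle x\rangle$ are all uniformly bounded, taking $X$ to be a small negative power of $\hbar$ makes this term negligible. The bound then loses only that small power.

**Tunneling.** Let $T=0$ and $E=\hbar\omega\le W/2$. The natural quantum length of a quartic well is

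$$
x_W=\big(\hbar/\sqrt{MA}\big)^{1/3}.
$$

Since $D/x_W^2=2^{1/3}W/E$, we may take $L=\ln(2W/E)$ whenever $a\ge x_W$, as we assume from now on. For smaller $a$ one adds $2\ln(x_W/a)$ to $L$. With $x_E=L^{1/3}x_W$, Eq. (4.2) becomes

$$
[\chi;\ \text{mobile}]_{\rm av}\le KZP_0\Phi_0\,\hbar\sqrt{\frac AM}\;L\left(\frac{x_E}{a}\right)^9 . \tag{4.3}
$$

Let us compare this with the WKB results for independent wells [4]. A double well with tunneling amplitude $\Delta_0$ has minima at $\pm x_0$, where $x_0^3\approx1.06\,x_W^3\ln(W/\Delta_0)$. Each unit interval of $\ln\Delta_0$ contributes $\sqrt2P_0\Phi_0\hbar\sqrt{A/M}$ to the mean susceptibility, provided the densities at $f=k=0$ equal $P_0$ and $\Phi_0$.

For large $L$ and $a=x_E/2$, most of the contribution from $E<\Delta_0<\sqrt{EW}$ comes from mobile oscillators. This range covers about $L/2$ unit intervals. Thus neither the power of $\hbar$ nor the power of $L$ in Eq. (4.3) can be improved.

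**Density of states.** Define the low-energy spectral weight and the mean excitation energy by

$$
m(E)=\sum_{0<E_n-E_0\le E}|\langle n|x|0\rangle|^2,\qquad\epsilon=\frac{2\ell^2}{\chi}.
$$

For a two-level system, $\epsilon$ is the level spacing. Second-order perturbation theory gives $m(E)\le E\chi/2=\ell^2E/\epsilon$. An oscillator with $\ell\ge a$ and $|\langle x\rangle|\le X$ is therefore mobile at every frequency $\omega\le\epsilon/2\hbar$.

Sort these oscillators into classes. Class $j=0$ has $\epsilon>E/2$, and class $j\ge1$ has $2^{-j-1}E<\epsilon\le2^{-j}E$. Class $j$ is mobile at $\hbar\omega=2^{-j-2}E$, where $L$ can be replaced by $L+j+2$. In this class $\min(\ell^2,E\chi/2)\le2^{-j-1}E\chi$. Applying Eq. (4.2) to each class and summing, we find

$$
\big[\min(\ell^2,E\chi/2);\ \ell\ge a,\ |\langle x\rangle|\le X\big]_{\rm av}\le KZP_0\Phi_0\,\hbar\sqrt{\frac AM}\,L^4\left(\frac{x_W}{a}\right)^9E . \tag{4.4}
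$$

The minimum on the left is at least $m(E)$, and it equals $\ell^2$ when $\epsilon\le E$. Taking $a=x_W$, we obtain

$$
{\rm Prob}\,\big(\ell\ge x_W,\ \epsilon\le E,\ |\langle x\rangle|\le X\big)\le KZP_0\Phi_0\frac{M^{3/2}W^{5/2}}{\hbar^3}\,L^4E . \tag{4.5}
$$

Apart from $Z$ and the logarithm, the coefficient of $E$ is the PSG density of tunneling states per oscillator. It is proportional to $\hbar^{1/3}$.

**Thermal activation.** When the first term in $B$ dominates, the relevant amplitude is $a\sim(TL/A)^{1/4}$. Equation (4.2) then gives

$$
[\chi;\ \text{mobile}]_{\rm av}\le KZP_0\Phi_0A^{1/4}(TL)^{3/4}. \tag{4.6}
$$

This is the relaxational softening of the soft potential model, whose derivative with respect to $L$ gives the $T^{3/4}$ rise of the internal friction [7].

## V. The Boson peak

The same box (3.1) controls the harmonic vibrations. In classical statics the trial states are configurations, and $\mathcal F_\theta$ is the potential energy $U$. The argument of Sec. III A holds without change.

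Let $\mathbf x^*$ be a global minimum of $U$, with $|x_i^*|\le X$, and let $\mathsf H$ be its Hessian. Suppose that there is a displacement vector $\psi$ with

$$
\psi_i=1,\qquad\psi\cdot\mathsf H\psi\le k_*,\qquad\sum_jA_j\psi_j^4\le nA . \tag{5.1}
$$

Thus $k_*$ bounds the stiffness of a soft displacement through oscillator $i$, and $n$ measures the size of its core.

The function $V(t)=U(\mathbf x^*+t\psi)-U(\mathbf x^*)$ is a nonnegative quartic polynomial. Hence

$$
V(t)\le V(t)+V(-t)\le k_*t^2+\tfrac12nAt^4 .
$$

Choose $4h=\sqrt{k_*/nA}$, and let $c$ be the center of the cell containing $y^*$. All seven cells are reached with $|t|\le4h$. So $\theta$ is $(h,B_*)$-flat at $c$, with $B_*=3k_*^2/2nA$.

The box (3.1) has volume $84B_*^3/h^6$. Using Eqs. (2.7) and (4.1), we find that the probability of this situation is at most

$$
\frac{2P_0\Phi_0}{A}\,\frac{84B_*^3}{h^7}\,\big[1+\kappa(X+116h)\big]\le KZP_0\Phi_0\sqrt{\frac nA}\;k_*^{5/2}, \tag{5.2}
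$$

where $Z$ is evaluated at $a=\sqrt{k_*/nA}$. The vector $\psi$ need not be an eigenvector, so Eq. (5.2) also covers quasilocal modes that are hybridized with extended ones.

To count normal modes, take equal masses and anharmonicities and omit $H_{\rm ph}$. Let $e$ be a normalized mode with frequency below $\omega$ whose largest component obeys $e_i^2\ge1/n$. Then $\psi=e/e_i$ satisfies Eq. (5.1) with $k_*=nM\omega^2$. By completeness of the modes, one oscillator is the center of at most $n$ such modes.

The mean number of these modes centered on oscillator $i$, with $|x_i^*|\le X$, therefore obeys

$$
N_n(\omega)\le KZ\,n^4P_0\Phi_0\,\frac{M^{5/2}\omega^5}{\sqrt A}. \tag{5.3}
$$

For independent wells, $g(\omega)=2\sqrt2\,P_0\Phi_0M^{5/2}\omega^4/\sqrt A$ per oscillator at low frequency [4]. Equation (5.3) has the form of its integral. The same product $ZP_0\Phi_0$ thus limits both the tunneling states and the localized wing of the Boson peak.

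## VI. Resonant scattering of phonons

Let a strain $\varepsilon$ couple to each oscillator through $\pm\Lambda x_j\varepsilon$, and put $J=\Lambda^2/\rho v^2$. We take the signs to be independent and random, so that the mean response is the sum of the local responses.

In the standard tunneling model at $T=0$, the constant $C$ appears in two ways. The resonant absorption corresponds to $n_0J[m(E)]_{\rm av}=CE$. The relative softening of the modulus is $2C$ per unit interval of $\ln E$. For the interacting system we accordingly define

$$
C_{\rm abs}=\frac{n_0J}{E}\big[m(E);\ \ell\ge a,\ |\langle x\rangle|\le X\big]_{\rm av},\qquad C_{\rm vel}=\frac{n_0J}{2L}\,[\chi;\ \text{mobile}]_{\rm av}.
$$

Equations (4.3) and (4.4) give

$$
C_{\rm vel}\le KZ\,C_0\left(\frac{x_E}{a}\right)^9,\qquad C_{\rm abs}\le KZ\,C_0\,L^4\left(\frac{x_W}{a}\right)^9 , \tag{6.1}
$$

with $C_0=n_0JP_0\Phi_0\hbar\sqrt{A/2M}$. For $a\sim x_E$, the first bound is the PSG value times $KZ$. The second exceeds it by one factor of $L$.

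The second form of $C_0$ in Eq. (1.1) follows if one counts the soft oscillators, $k\lesssim M\omega_c^2$, and uses the PSG estimate

$$
n_0JP_0\Phi_0\approx\frac{\sqrt{A/M}}{2\pi M\omega_c^3}.
$$

This estimate fixes the parameters of the model and plays no part in the proof.

Monotonicity of $\langle x\rangle$ in $f$ alone would give only $[\chi;\ |\langle x\rangle|\le X]_{\rm av}\le2P_0X$. That bound contains no $\hbar$ and corresponds to the classical value $C\sim1$. The quantum factor in Eq. (6.1) comes entirely from the two narrow windows for the quadratic and cubic coefficients.

## VII. Discussion

PSG left open whether $C$ is small because few wells can tunnel or because interactions deplete the TLS's, as in the dipole-gap theories [5]. Equation (6.1) shows that the first mechanism is sufficient for the motions it covers. It holds in the exact many-body state, including all correlations and the phonon dynamics. A dipole gap may reduce $C$ further, but it is not needed to obtain a factor of $\hbar$.

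Let us compare this with other work. Counting the coefficients of a quartic well goes back to the soft potential model [7,8], and Gurarie and Chalker used it to explain the $\omega^4$ law [9]. Ji relates the density of TLS's to that of quasilocal modes in the same framework [10]. These arguments assume an effective one-dimensional potential with smoothly distributed coefficients. In Sec. III no such potential is needed, and the environment may undergo any number of rearrangements while the oscillator moves.

Interactions have been retained in the mean-field models of Refs. [11,12], which are treated by the replica method and by simulation. Their glass phase has no complete solution so far [13]. For the quantum version, Maimbourg obtained TLS's in that phase from a semiclassical variational approximation [14]. Our inequalities apply to these models, in any phase, when quenched Gaussian forces are added. They apply equally to $1/r^3$ couplings in three dimensions. We know of no earlier bound of order $\hbar$ for the interacting quantum problem.

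Several tools are borrowed. Averaging over local parameters at fixed environment is the idea of Wegner and of Aizenman and Wehr [15]. The shift in Sec. II is akin to the statistical tilt symmetry of pinned elastic media [16]. The step from Eq. (3.2) to Eq. (3.5) is a form of Agmon's decay estimate [6].

The results have the following limits.

- They are upper bounds. The constants produced by the proof are very large, so they fix the dependence on $\hbar$, $T$ and the model parameters, but not the number $10^{-4}$.
- They count oscillators with amplitude at least $a$. They do not control the weak elastic field around a TLS, or motions spread over arbitrarily many oscillators. If $n$ oscillators tunnel together, the expected amplitude falls as $n^{-1/3}$ and Eq. (6.1) loses a factor of about $n^3$. Simulations find that typical TLS's involve only a few particles [17].
- The factor $Z$ grows linearly with the couplings. It is of order unity when a displacement $X$ of one oscillator changes the forces on the others, in the sense of Eq. (2.5), by no more than their random spread.
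- The quenched forces are an assumption of the model. We have not derived them from the freezing of the glass.

In summary, an oscillator can move far and fast only where its free energy is flat, and no environment can enlarge the set of local potentials for which this happens. The quantum smallness of $C$, the $T^{3/4}$ relaxation and the $\omega^4$ wing of the Boson peak all follow from this fact as upper bounds at any interaction strength.
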